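\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Maximal Dimensionality Loss from Two Thermostated Particles:\\
Limit Cycles and Strange Attractors in Long $\phi^4$ Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steady heat flow between time-reversible thermostats confines the motion to an attractor with fewer dimensions than the phase space. With two thermostated particles, simulations of the $\phi^4$ model have found losses of up to about 44 dimensions. Here we prove that the loss is unbounded and can take almost the whole phase space. For every temperature ratio and every sufficiently large $N$, the $N$-particle chain has, at suitable low temperatures, an attracting heat-conducting cycle. It then loses $2N+1$ of its $2N+2$ dimensions, the most possible. With slightly unequal tethers it has a robust strange attractor whose Kaplan-Yorke dimension lies between 6 and 7, however long the chain.
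\end{abstract}

Thermostated molecular dynamics gives the Second Law of Thermodynamics a geometric form. When heat flows steadily from a hot Nos\'e-Hoover thermostat to a cold one, phase volume shrinks at the rate at which entropy is produced \cite{HHP}. In terms of the Lyapunov exponents $\lambda_1\ge\lambda_2\ge\dots$, and with Boltzmann's constant equal to one,
$$\dot S=-\sum\lambda>0\ .$$
The stationary distribution therefore occupies no volume. Its rarity is measured by the dimensionality loss $\Delta D$, the phase-space dimension minus the information dimension. Simulations estimate the information dimension by the Kaplan-Yorke dimension $D_{KY}$, the interpolated number of leading exponents whose sum is zero.

Only the thermostated particles contract phase volume, so it is natural to ask how far the loss can spread into the Newtonian part of a system. Aoki and Kusnezov related $\Delta D$ to transport coefficients near equilibrium \cite{AK}. Hoover, Posch, Aoki, and Kusnezov \cite{HPAK} found $\Delta D=12.5$ for a $4\times4$ lattice with two thermostated particles, more than the 10 coordinates belonging to those particles. Posch and Hoover reached 34.5 on a $12\times12$ lattice and extrapolated to a large-system limit near 43 \cite{PH}. The largest two-particle losses we know of are Hoover and Hoover's, for chains: about 35 of 50 dimensions with 24 particles, and 44 of 74 with 36 \cite{HH}. All these values are numerical and rest on the Kaplan-Yorke conjecture. We give proofs, which do not use that conjecture, and find the largest loss that two thermostated particles can produce.

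We use the $\phi^4$ chain with free ends, a hot first particle, and a cold last one:
\begin{equation}
\begin{gathered}
\dot q_n=p_n\ ;\quad
\dot p_n=-(Kq)_n-V_n'(q_n)-\delta_{n1}\zeta_Hp_1-\delta_{nN}\zeta_Cp_N\ ;\\
\dot\zeta_H=[(p_1^2/T_H)-1]/\tau^2\ ;\quad
\dot\zeta_C=[(p_N^2/T_C)-1]/\tau^2\ .
\end{gathered}\label{model}
\end{equation}
Here $q^TKq=\sum_{n<N}(q_{n+1}-q_n)^2$, and the standard tethers are $V_n=q^4/4$. The phase space has $2N+2$ dimensions, six of which belong to the thermostated particles. The flow has no fixed point, so every stationary distribution has dimension at least one and $\Delta D\le2N+1$. We write $\rho=T_H/T_C$, $L=2N-1$, $\theta=\pi/L$, and
$$k_j=(2j-1)\theta\ ;\quad \omega_j=2\sin(k_j/2)\ ;\quad c_j=\cos k_j\qquad(1\le j\le N-1)\ .$$
Our two results follow.

\begin{quote}
{\bf (A)} {\em Let $V_n=q^4/4$, $\rho>1$, and $N\ge\max\{8,\,5(\rho+1)/(\rho-1)\}$. For every sufficiently large $\tau$, with
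$$T_H+T_C=8c_1\omega_1^4/\tau^2\ ,$$
the flow (\ref{model}) has an exponentially attracting periodic orbit. On it $\Delta D=2N+1$, and the heat flux is $\sqrt{T_HT_C}\,[1+O(\tau^{-2})]$.}

{\bf (B)} {\em Let $\rho>1$ and $\delta>0$. For every sufficiently large $N$ there are $T_H$, $\tau$, and quartic polynomials $V_n$, with coefficients within $\delta$ of those of $q^4/4$, for which (\ref{model}) has a compact attracting set with the following properties. Every trajectory near it has a positive Lyapunov exponent. Almost every such trajectory generates stationary states of positive Kolmogorov-Sinai entropy. Every ergodic state on it conducts heat and has $6<D_{KY}<7$. Its box dimension is less than 7, so that $\Delta D>2N-5$.}
\end{quote}

Both attractors survive small changes in the temperatures, $\tau$, and the tether coefficients. For the ratio $\rho=9$ used in Refs.~\cite{HPAK,PH,HH}, result (A) covers every $N\ge8$. The whole Lyapunov spectrum of the cycle appears in Eq.~(\ref{spectrum}).

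The mechanism resembles mode competition in a laser. The hot thermostat supplies gain and the cold one supplies loss. When gain times loss equals one, all the vibrations of the harmonic chain are undamped at once. Slow thermostats hold the chain at this threshold, and small nonlinear terms decide which modes survive. We first derive the equations for that competition and then prove (A) and (B). Averaging was used for a single slow thermostat at equilibrium by Legoll, Luskin, and Moeckel \cite{LLM}. Conducting limit cycles have been seen numerically for a single thermostated oscillator \cite{SHH}.

\bigskip

We begin with the harmonic chain at fixed friction. Set $(q,p)=\sqrt{T_H}(x,y)$, $a=-\zeta_H$, $b=\zeta_C$, and $\epsilon=\tau^{-2}$. Then
$$\dot x=y\ ;\quad \dot y=-Kx-\Gamma y-f\ ;\quad \dot a=\epsilon(1-y_1^2)\ ;\quad \dot b=\epsilon(\rho y_N^2-1)\ ,$$
with $\Gamma={\rm diag}(-a,0,\dots,0,b)$ and $f_n(x_n)=V_n'(\sqrt{T_H}x_n)/\sqrt{T_H}$. Put $d=b-a$ and $\eta=ab-1$. We work near the point $(a,b)=\zeta_*\equiv(\rho^{-1/2},\rho^{1/2})$, where $\eta=0$ and $d>0$. Error estimates are for fixed $\rho$, and for fixed $N$ except where we let $N\to\infty$.

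Freeze $a$ and $b$ and drop $f$. The eigenvalue problem is a tridiagonal one with two altered corners, a standard type \cite{Yueh}. With $s=2i\sin(k/2)$ and $U_r=\sin[(r+1)k]/\sin k$, expansion in the corner elements gives
\begin{align*}
\det(s^2+s\Gamma+K)&=U_N+(ds-2)U_{N-1}+(1-ds-abs^2)U_{N-2}\\
&=s(s+d)Q-\eta s^2U_{N-2}\ ,
\end{align*}
where $Q=U_{N-1}-U_{N-2}=\cos(Lk/2)/\cos(k/2)$. On the curve $\eta=0$ the eigenvalues are therefore $0$, $-d$, and $\pm i\omega_j$, all simple. The eigenvalue $s_j(a,b)$ near $i\omega_j$ solves
\begin{equation}
ab-1=(s_j+b-a)\,G(s_j)\ ;\quad G(s)=-i\cos(Lk/2)/\sin[(N-1)k]\ .\label{char}
\end{equation}
At $s=i\omega_j$ the function $G$ vanishes, and its $s$ derivatives are
\begin{equation}
G'=\frac{L}{2\cos^2(k_j/2)}\ ;\quad \frac{G''}{G'}=\frac{i(2L-3)\tan^2(k_j/2)}{\omega_j}\ .\label{Gder}
\end{equation}
It follows that
\begin{equation}
s_j=i\omega_j+\chi_j\eta+O(\eta^2)\ ;\quad
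\chi_j=\frac{\kappa_j(d-i\omega_j)}{2d}\ ;\quad
\kappa_j=\frac{4d\cos^2(k_j/2)}{L(d^2+\omega_j^2)}>0\ .\label{sj}
\end{equation}
In particular $\partial_as_j=b\chi_j$ and $\partial_bs_j=a\chi_j=a^2\partial_as_j$ on $\eta=0$. The eigenvector is $e_j=u_j(\psi_j/s_j,\psi_j)$ with $\psi_{j1}=1$. On $\eta=0$,
\begin{equation}
\psi_{jn}=\frac{C_{jn}-iaS_{jn}}{\cos(k_j/2)}\ ;\quad
C_{jn}=\cos[(n-\tfrac12)k_j]\ ;\quad S_{jn}=\sin[(n-1)k_j]\ .\label{psi}
\end{equation}

The frozen linear operator is symmetric for the bilinear form $[(x,y),(x',y')]=y^Ty'-x^TKx'$. The null space of this form is spanned by the translation $e_0=({\bf 1},0)$. Distinct eigenvectors are orthogonal, so we can normalize $[e_j,e_j]=1$, which makes $[e_j,\dot e_j]=0$. Let $u_r$ and $v_r$ be the $y_1$ and $y_N$ components of an eigenvector $e_r$. First-order perturbation theory gives $u_j^2=\partial_as_j$ and $v_j^2=-\partial_bs_j$.

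Now let $a$ and $b$ move, and expand
$$(x,y)=Xe_0+Ye_-+\sum_j(A_je_j+\bar A_j\bar e_j)\ ,$$
where $e_-$ belongs to the eigenvalue $s_-\approx-d$. Differentiating the eigenvalue equation to find $[e_j,\dot e_r]$ gives the exact equations
\begin{equation}
\dot A_j=s_jA_j-u_j\psi_j^Tf+\sum_{r\ne j}\frac{\dot a\,u_ju_r-\dot b\,v_jv_r}{s_j-s_r}\,A_r\ .\label{exact}
\end{equation}
The sum runs over all the other eigenvectors, including the conjugates. Also $X={\bf 1}^T(y+\Gamma x)/d$. Thus $\dot X$ is $-\sum f_n/d$ plus terms bilinear in $(\dot a,\dot b)$ and the amplitudes other than $X$.

\bigskip

Next we remove the oscillating terms. Let $\mu$ bound $\epsilon$ and the coefficients of the cubic polynomials $f_n$. The perturbations are polynomials in the amplitudes, of degree at most three. Call a monomial {\em resonant} if, at $\zeta_*$, the eigenvalues of its factors add up to the eigenvalue of the variable in whose equation it occurs (zero for $a$ and $b$). Any other monomial is removed by subtracting it, divided by the eigenvalue mismatch, from that variable.

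We do this first for $a$ and $b$. The resulting shifts in the eigenvalues add only nonresonant monomials, at first order, to the amplitude equations. We then do it for the amplitudes. On bounded sets the change of variables is smooth and within $O(\mu)$ of the identity. It leaves the resonant monomials, plus remainders which are $O(\epsilon\mu)$ for $a,b$ and $O(\mu^2)$ for the amplitudes, together with their derivatives.

Some monomials may be resonant only because of a relation $\sum m_j\omega_j=0$ with integers $0<\sum|m_j|\le4$. Call these {\em accidental}. None occurs in $\dot a$ or $\dot b$, because the $\omega_j$ are distinct. With $I_j=2|A_j|^2$, and apart from accidental monomials and remainders, the equations become
\begin{equation}
\begin{gathered}
\dot a=\epsilon\Big(1-\sum_l|\partial_as_l|I_l\Big)\ ;\quad
\dot b=\epsilon\Big(\rho\sum_l|\partial_bs_l|I_l-1\Big)\ ;\\
\dot A_j=(s_j+\Lambda_j)A_j\ ;\quad \dot X=\Lambda_0\ ;\quad \dot Y=[s_-+O(\mu)]Y\ .
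\end{gathered}\label{nf}
\end{equation}
The last equation includes all the resonant monomials involving $Y$. The $\Lambda$'s are $O(\mu)$ polynomials in $X$ and the $I_l$, with coefficients smooth in $(a,b)$. We need them only at $\zeta_*$.

At that point mode $l$ contributes $P_l\equiv|\partial_as_l(\zeta_*)|I_l$ to the mean values of both $y_1^2$ and $\rho y_N^2$. It contributes $H_{ln}P_l$ to the mean of $x_n^2$. Here we define
\begin{equation}
H_{ln}=\frac{C_{ln}^2+a^2S_{ln}^2}{\sin^2k_l}\ ;\quad
W_{jn}=\frac{b\sin[(2n-1)k_j]-a\sin[(2n-2)k_j]}{d\sin k_j}\ .\label{HW}
\end{equation}
Then $2\re\Lambda_j=\kappa_jF_j$, with
\begin{align}
F_j&=\sum_nW_{jn}\Big[f_n'(X)+\tfrac12f_n'''\sum_l(1-\tfrac12\delta_{jl})H_{ln}P_l\Big]
+\epsilon\Big[\frac{P_j}{4}+\sum_{l\ne j}\frac{2\omega_j^2P_l}{\omega_j^2-\omega_l^2}\Big]\ ,\label{F}\\
\Lambda_0&=-\frac1d\sum_n\Big[f_n(X)+\tfrac12f_n''(X)\sum_lH_{ln}P_l\Big]\ .\label{X}
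\end{align}

Equation (\ref{X}) is the phase average of $-\sum f_n/d$. The first bracket in (\ref{F}) is the stiffness which a cubic force presents to mode $j$ after phase averaging. By (\ref{exact}), a unit stiffness at site $n$ adds $-b\chi_j\psi_{jn}^2/(i\omega_j)$ to $\Lambda_j$. Twice its real part is $\kappa_jW_{jn}$, by (\ref{sj}), (\ref{psi}), and the identities
$$\omega C^2+2CS=\cos(k/2)\sin[(2n-1)k]\ ;\quad \omega S^2+2CS=\cos(k/2)\sin[(2n-2)k]\ .$$
The second bracket comes from the sum in (\ref{exact}), where $A_r$ combines with the term $A_j\bar A_r$ in $\dot a$ and $\dot b$. That term occurs twice in $y_1^2$ and in $y_N^2$, except that $A_j^2$ occurs once. The contribution to $\Lambda_j$ is
$$i\epsilon(\partial_as_j-\partial_bs_j)\Big[\frac{P_j}{4\omega_j}
+\sum_{l\ne j}\Big(\frac{P_l}{\omega_j-\omega_l}+\frac{P_l}{\omega_j+\omega_l}\Big)\Big]\ ,$$
and $2\re(id\chi_j)=\kappa_j\omega_j$ completes the derivation of (\ref{F}).

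The reflection $n\to N+1-n$ exchanges $C_{ln}^2$ with $S_{ln}^2$, and exchanges the two sines in $W_{jn}$. Hence, for any numbers $\alpha_n$,
\begin{equation}
\sum_nW_{jn}\alpha_n=\sum_{n=1}^{N}(b\alpha_n-a\alpha_{N+1-n})\frac{\sin[(2n-1)k_j]}{d\sin k_j}\ ,\label{mirror}
\end{equation}
and the term $n=N$ vanishes. For $\alpha_n=H_{ln}$ the parenthesis is $d(1+a^2)C_{ln}^2/\sin^2k_l$. The sum $\sum_{n=1}^N\sin[(2n-1)k]=\sin^2(Nk)/\sin k$ equals $\frac12\cot(k/2)$ for $k=k_j$, and $\frac12\tan(k/2)$ for $k=k_j\pm k_l$. Therefore
$$\sum_nC_{ln}^2\sin[(2n-1)k_j]=\frac{\sin k_j}{4}\Big[\frac1{1-c_j}+\frac1{c_j+c_l}\Big]\ ,$$
where $c_j+c_l\ne0$ because $L$ is odd. Together with $\sum_nC_{ln}^2=L/4$ this gives
\begin{equation}
\sum_nW_{jn}H_{ln}=\frac{1+a^2}{\omega_j^2\omega_l^2(c_j+c_l)}\ ;\quad
\sum_nH_{ln}=\frac{L(1+a^2)}{4\sin^2k_l}\ .\label{sums}
\end{equation}

\bigskip

We can now prove (A). Here $f_n=T_Hx^3$, and $T_H$ is proportional to $\epsilon$. The cycle will lie near the circle on which $(a,b)=\zeta_*$, $P_1=1$, and all the other amplitudes vanish.

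Accidental monomials do not affect the equations or their linearization on this circle. All the monomials in the amplitude equations now have odd degree. An accidental one with at most one factor other than $A_1,\bar A_1$ would thus require an integer ratio $\omega_j/\omega_1$, or $\omega_j\pm\omega_l=2\omega_1$, with $j,l\ge2$. The sum $\omega_j+\omega_l$ is too large. Next, $Q$ is a monic integer polynomial in $s^2$ with $Q(0)=1$. The $\omega_j$ and their ratios are therefore algebraic units, and $\omega_j/\omega_1$ cannot be an integer greater than one. Finally, for $j>l$,
$$\omega_j-\omega_l=2\sin[(j-l)\theta/2]\cdot2\sin[(L+1-j-l)\theta/2]\ .$$
Both factors occur in the product of algebraic integers $\prod_{r=1}^{L-1}2\sin(r\theta/2)=\sqrt L$. If $\omega_j-\omega_l=2\omega_1$, then $L/2$ would be an algebraic integer, which is false for odd $L$.

On the circle, (\ref{F}), (\ref{sums}), and the choice of $T_H+T_C$ give $F_j=\epsilon M_j$, where
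\begin{equation}
M_1=\frac14+6\ ;\quad
M_j=2+\frac{2(1-c_1)}{c_1-c_j}+\frac{24c_1(1-c_1)}{(1-c_j)(c_1+c_j)}\quad(j\ge2)\ .\label{M}
\end{equation}
The Jacobian of (\ref{nf}) for the three variables $(\ln I_1,a,b)$ is, to leading order in each entry,
$${\cal J}=\begin{pmatrix}
\epsilon\kappa_1M_1&\kappa_1b&\kappa_1a\\
-\epsilon&-\epsilon\,\partial_a\ln|\partial_as_1|&-\epsilon\,\partial_b\ln|\partial_as_1|\\
\epsilon&\epsilon\,\partial_a\ln|\partial_bs_1|&\epsilon\,\partial_b\ln|\partial_bs_1|
\end{pmatrix}\ .$$
Its principal $2\times2$ minors add up to $\epsilon\kappa_1d+O(\epsilon^2)$. Since $|\partial_bs_1/\partial_as_1|=a^2$ along $\eta=0$, we have $(a\partial_a-b\partial_b)\ln|\partial_bs_1/\partial_as_1|=2$. Adding the second row to the third then gives $\det{\cal J}=-2\kappa_1\epsilon^2+O(\epsilon^3)$. For the trace, differentiate (\ref{char}) twice:
$$\frac{\partial_a^2s_1}{\partial_as_1}=-b\chi_1\frac{G''}{G'}-\frac{2(b\chi_1-1)}{d+i\omega_1}\ ;\quad
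\frac{\partial_b^2s_1}{\partial_bs_1}=-a\chi_1\frac{G''}{G'}-\frac{2(a\chi_1+1)}{d+i\omega_1}\ .$$
Taking real parts and using (\ref{Gder}) and (\ref{sj}),
$${\rm tr}\,{\cal J}=\epsilon\kappa_1\Big[M_1-L-\tfrac32\tan^2\tfrac\theta2+\frac{d^2-\omega_1^2}{d^2+\omega_1^2}\Big]\ .$$
So $\cal J$ has a real eigenvalue $-2\epsilon/d+O(\epsilon^2)$ and a complex pair near $\pm i\sqrt{\epsilon\kappa_1d}$. Put $\Theta=(\rho+1)/(\rho-1)$. Then $\Theta^2=1+4/d^2$ and $2/d=\frac12\kappa_1L[1+\Theta^2\tan^2(\theta/2)]$. Subtracting the real eigenvalue from the trace shows that the pair has real part $\frac12\epsilon\kappa_1(M_1-M_*)+O(\epsilon^2)$, where
\begin{equation}
M_*=\frac L2\Big[1-\Theta^2\tan^2\tfrac\theta2\Big]+\tfrac32\tan^2\tfrac\theta2-\frac{d^2-\omega_1^2}{d^2+\omega_1^2}\ .\label{Mstar}
\end{equation}

To obtain a true periodic orbit, restore the remainders and consider the return map to $\arg A_1=0$. Divide its fixed-point equations for $X$, $a$, and $b$ by $\epsilon$. The resulting equations are smooth at $\epsilon=0$, where the circle solves them. Their Jacobian there is block diagonal, and each block is invertible. For $A_j$ and $Y$ the blocks are $e^{2\pi i\omega_j/\omega_1}-1$ and $e^{-2\pi d/\omega_1}-1$. For $X$ the block is a nonzero multiple of $\sum_nH_{1n}$. For $(\ln I_1,a,b)$ its determinant is a nonzero multiple of $\lim\epsilon^{-2}\det{\cal J}=-2\kappa_1$.

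The implicit function theorem now gives a periodic orbit within $O(\epsilon)$ of the circle. On it $Y$, $\dot a$, and $\dot b$ are $O(\epsilon^2)$, by (\ref{nf}). The periodicity of $I_1$ then requires
$$\eta=-\epsilon M_1+O(\epsilon^2)\ .$$

To find the exponents, use $\arg A_1/\omega_1$ as the time and $(\ln I_1,\eta/\sqrt\epsilon,a,X,Y,A_{j\ge2})$ as coordinates. On the orbit all their velocities are $O(\epsilon)$. The rate of the new time is $1+O(\epsilon)$, and its gradient is $O(\sqrt\epsilon)$ because $s_1$ is constant along $\eta=0$. The linearized equations are therefore block diagonal up to $O(\epsilon^{3/2})$.

The $A_j$ block is a complex scalar with real part $\frac12\kappa_j(\eta+\epsilon M_j)+O(\epsilon^2)$. The $X$ and $Y$ blocks are real scalars. The remaining block is $\cal J$ in the new coordinates. There ${\cal J}/\sqrt\epsilon$ tends to a matrix with the distinct eigenvalues $0$ and $\pm i\sqrt{\kappa_1d}$, so it has a uniformly well-conditioned eigenbasis. The neglected terms thus move the Floquet multipliers by only $O(\epsilon^{3/2})$. The $2N+2$ Lyapunov exponents are $0$, $-d+O(\epsilon)$, and, with errors $O(\epsilon^{3/2})$,
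\begin{equation}
\begin{gathered}
-\frac{2\epsilon}{d}\ ;\quad -\frac{3L(T_H+T_C)}{4d\sin^2\theta}\ ;\quad
\tfrac12\epsilon\kappa_1(M_1-M_*)\ \ \mbox{(twice)}\ ;\\
\tfrac12\epsilon\kappa_j(M_j-M_1)\ \ \mbox{(twice for each }2\le j\le N-1)\ .
\end{gathered}\label{spectrum}
\end{equation}

It remains to check that $M_j<6.25<M_*$. The expression (\ref{M}) is convex in $c_j$ on $(-c_1,c_1)$, so its largest value occurs at $c_2=4c_1^3-3c_1$ or at $c_{N-1}=1-2c_1^2$. These two values are
\begin{align*}
M_2&=2+\frac1{2c_1(1+c_1)}+\frac{12}{(1+2c_1)^2(2c_1^2-1)}\ ,\\
M_{N-1}&=2+\frac{2(1-c_1)}{(2c_1-1)(1+c_1)}+\frac{12}{c_1(1+2c_1)}\ .
\end{align*}
For $N\ge8$ we have $c_1\ge\cos12^\circ>0.978$. Both expressions decrease with $c_1$ in this range, so $M_2<3.8$ and $M_{N-1}<6.18$.

Also, $N\tan[\pi/(4N-2)]$ decreases with $N$. The hypothesis $\Theta\le N/5$ therefore gives $\Theta\tan(\theta/2)\le\frac85\tan6^\circ<0.17$. Hence $M_*>7.5(1-0.17^2)-1>6.28$.

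All the exponents but the one along the flow are thus negative for large $\tau$. Because $\langle\zeta_C\dot\zeta_C\rangle=0$, the heat flux is
$$\langle\zeta_Cp_N^2\rangle=T_C\langle b\rangle=\sqrt{T_HT_C}\,[1+O(\epsilon)]\ .$$
This proves (A).

\bigskip

For (B) we let three modes survive, and choose the tethers so that these modes and the translation $X$ obey the Lorenz equations. Realizing a prescribed flow by adjusting spatially varying coefficients is an idea familiar from parabolic equations \cite{Pol}. We need a form of chaos which survives the approximations. We use Turaev and Shilnikov's pseudohyperbolicity \cite{TS}, with a condition added to bound the dimension.

Suppose that a compact invariant set carries a continuous invariant field $E$ of $D$-dimensional tangent planes. For the time-$t$ tangent map let $\otimes_t$ be the volume growth factor on $E$, ${\cal M}_t$ the least stretching on $E$, and ${\cal N}_t$ the norm on the quotient by $E$. Say that the set has {\em type} $D$ if
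$${\cal N}_t/{\cal M}_t\ ,\qquad 1/\otimes_t\ ,\qquad \otimes_t\,{\cal N}_t$$
all decay exponentially, uniformly on the set. The first condition says that $E$ is the dominating part of a dominated splitting. The other two imply that ${\cal N}_t$ decays.

By the cone criterion for domination \cite{BDV}, type $D$ is equivalent to three conditions on the tangent map at one time $t_0$. It sends a continuous field of closed cones around $D$-planes strictly into itself. It expands the volume of every $D$-plane in the cones. It contracts every $(D+1)$-volume. These are strict inequalities on a compact set, so they hold in a neighborhood and persist under $C^1$-small changes. A $C^1$-small perturbation of an attracting set of type $D$ is therefore again one of type $D$.

We use two ways of enlarging such a flow. First, we may add variables which obey a closed, strongly damped linear equation, and which leave the old flow unchanged when they vanish. If the damping is strong enough, ${\cal N}_t$ changes by a bounded factor and the type stays the same.

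Second, we may add $r$ variables whose velocities depend only on the old variables, and which do not act back on them. Then $E\oplus\mathbb R^r$ is invariant, with the same $\otimes_t$ and ${\cal N}_t$. The inverse tangent map on it has norm at most a constant times $1+{\cal M}_t^{-1}+\int_0^t{\cal M}_{t-t'}^{-1}dt'$, where ${\cal M}_{t-t'}$ refers to the trajectory between $t'$ and $t$. Since ${\cal N}_t\le{\cal N}_{t'}{\cal N}_{t-t'}$, the product of this norm with ${\cal N}_t$ still decays exponentially. The type becomes $D+r$.

Our starting point is Tucker's computer-assisted theorem that the Lorenz equations, with parameters $(10,28,8/3)$, have a robust attractor \cite{Tucker}. It is singular hyperbolic \cite{MPP}, meaning that it has a dominating field of planes on which areas grow exponentially. Three-dimensional volumes shrink, so it has type 2. In terms of Lorenz's coordinates $(x,y,z)$ put $w_1=x/\sqrt2$, $w_2=10(y-x)/\sqrt2$, and $w_3=10z-x^2/2$. His equations become the case $\iota=0$ of
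\begin{equation}
\begin{gathered}
w_1'=w_2-\iota w_1(w_3+w_1^2)\ ;\quad
w_2'=270w_1-11w_2-w_1(w_3+w_1^2)\ ;\\
w_3'=-\tfrac83w_3+\tfrac{52}3w_1^2\ .
\end{gathered}\label{lorenz}
\end{equation}
Fix $\iota>0$ so small that (\ref{lorenz}) still has an attracting set of type 2. The purpose of the added term is that $w_1-\iota w_2$ then obeys a linear equation.

\bigskip

We now select the modes. Fix distinct $k_1^\circ,k_2^\circ,k_3^\circ$ in $(0,\pi/2)$ such that $\sum m_rk_r^\circ\notin\pi\mathbb Z$ and $\sum m_r\sin(k_r^\circ/2)\ne0$ for all integers with $0<\sum|m_r|\le4$. Call the three modes whose $k_j$ lie nearest these numbers {\em active}, and the rest {\em passive}. For large $N$ the active modes satisfy the same conditions with a uniform margin. Every accidental monomial then either contains a passive amplitude or occurs in a passive mode's equation.

Three facts about the $N$-component vectors $W_j$ and $H_l$ tell us which coefficients can be adjusted.
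\begin{enumerate}
\item[(i)] $W_1,\dots,W_{N-1},{\bf 1}$ are linearly independent.
\item[(ii)] For large $N$, the seven vectors ${\bf 1},W_j,H_j$, with $j$ active, are independent.
\item[(iii)] For large $N$, the twelve vectors $W_j$ and $(W_{jn}H_{ln})_n$, with $j,l$ active, are independent. A vector $\beta^\circ$ with $\beta^\circ_n=1+O(1/N)$ is orthogonal to all twelve.
\end{enumerate}

For (i), suppose that $\alpha$ is orthogonal to these $N$ vectors, and put $\tilde\alpha_n=b\alpha_n-a\alpha_{N+1-n}$. The ratio $\sin[(2n-1)k]/\sin k$ is a polynomial of degree $n-1$ in $\cos^2k$, and the $c_j^2$ are distinct. So (\ref{mirror}) forces $\tilde\alpha_n=0$ for $n<N$. Then $\sum\tilde\alpha_n=d\sum\alpha_n=0$ gives $\tilde\alpha_N=0$, and $\alpha=0$ follows from $b>a>0$.

For (ii) and (iii), write $(be^{ik_j}-a)e^{2i(n-1)k_j}=R_je^{i\vartheta_{jn}}$, with $R_j\ge d$. From (\ref{HW}),
$$W_{jn}=\frac{R_j\sin\vartheta_{jn}}{d\sin k_j}\ ;\quad
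H_{jn}=\frac{a(a+b+R_j\cos\vartheta_{jn})}{2\sin^2k_j}\ .$$
Viewed as trigonometric polynomials in the three active angles, the members of each family are independent and have degree at most two. Those in (iii) have mean zero. As $N\to\infty$ the geometric sums $\sum_n\exp(i\sum_jm_j\vartheta_{jn})$ stay bounded for $0<\sum|m_j|\le4$. Each Gram matrix, divided by $N$, thus tends to a positive definite limit. The vectors in (iii) have bounded components and bounded scalar products with $\bf 1$. Projecting $\bf 1$ onto their orthogonal complement gives $\beta^\circ$.

Take $T_H=g$, $\epsilon=\nu g^2$, and
\begin{equation}
V_n'(q)=\beta_nq^3+g^{1/2}\gamma_nq^2+(g\alpha_n+g^{3/4}\bar\alpha_n)q+g^{3/2}\varphi_n\ .\label{tethers}
\end{equation}
Then $f_n=g(\beta_nx^3+\gamma_nx^2+\alpha_nx+\varphi_n)+g^{3/4}\bar\alpha_nx$. By (i) we can choose $\bar\alpha$ orthogonal to $\bf 1$ and to the active $W_j$, with $W_j^T\bar\alpha=-1$ for every passive $j$. This term damps the passive modes. Put $\eta=gh$ and use $gt$ as the time. We show below that, as $g\to0$, the active intensities, $h$, and $X$ obey
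\begin{equation}
\begin{aligned}
P_j'&=\kappa_jP_j(h+{\cal F}_j)\ ;\qquad h'=\nu d\Big(1-\sum_lP_l\Big)\ ;\\
X'&=-\frac1d\sum_n\Big[\beta_nX^3+\gamma_nX^2+\alpha_nX+\varphi_n+(\gamma_n+3\beta_nX)\sum_lH_{ln}P_l\Big]\ ;\\
{\cal F}_j&=\sum_nW_{jn}\Big[\alpha_n+2\gamma_nX+3\beta_nX^2+3\beta_n\sum_l(1-\tfrac12\delta_{jl})H_{ln}P_l\Big]\ ,
\end{aligned}\label{five}
\end{equation}
with $j$ and $l$ active. First we make this five-dimensional flow chaotic.

By (iii), $\beta-\beta^\circ$ sets the coefficients of $X^2$ and $P_l$ in the ${\cal F}_j$ at will. By (ii), $\gamma$ sets those of $X$ in the ${\cal F}_j$, and those of $X^2$ and $P_l$ in $X'$. By (i), $\alpha$ sets the constants in the ${\cal F}_j$ and the coefficient of $X$ in $X'$. The constant in $X'$ is set by $\varphi$. The only terms not at our disposal are $-B_0X^3-X\sum_lB_lP_l$ in $X'$. At $\beta=\beta^\circ$, as $N\to\infty$,
$$B_0=\frac Nd+O(1)\ ;\quad B_l=\frac{3N(1+a^2)}{2d\sin^2k_l}+O(1)\ .$$
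Fix any $N$ large enough that the preceding facts hold, $B_0>0$, the three $B_l$ are distinct, and $|\beta^\circ_n-1|<\delta$.

For small $\sigma>0$ put $P_j=\frac13+\sigma\hat P_j$, $X=\sigma^{1/2}\hat X$, $h=\sigma^2\hat h$, and $\nu=\sigma^2\hat\nu$, and use $\sigma gt$ as the time. Let $z_1=\sum\hat P_l$ and $z_3=\sum B_l\hat P_l$, and let $z_2$ be a third independent linear form in the $\hat P_l$. Prescribe any linear combinations $\hat{\cal F}_j$ of $\hat X,\hat X^2,z_1,z_2,z_3$, and any linear form $\ell$ in $\hat X,z_1,z_2,z_3$. With $\beta=\beta^\circ+O(\sigma)$ we can arrange that ${\cal F}_j=\sigma^2\hat{\cal F}_j$, and that (\ref{five}) reads
$$\hat P_j'=\tfrac13\kappa_j(\hat h+\hat{\cal F}_j)\ ;\quad
\hat h'=-\hat\nu d\,z_1\ ;\quad
\hat X'=\ell-\hat X(z_3+B_0\hat X^2)\ ,$$
with errors $O(\sigma)$ in $C^1$ on bounded sets. Apart from its term in $\hat h$, each $z_r'$ is thus an arbitrary combination of $\hat X,\hat X^2,z_1,z_2,z_3$.

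Let $\bar\kappa$ be the mean of the three active $\kappa_j$. Choose $z_1'=\bar\kappa\hat h-3Rz_1$ and $\hat\nu=2R^2/(\bar\kappa d)$. Then $(z_1,\hat h)$ obey a closed linear equation with eigenvalues $-R$ and $-2R$. Next substitute
$$\hat X=\sqrt{\iota/B_0}\;w_1\ ;\quad z_2=w_1-\iota w_2\ ;\quad z_3=\iota w_3$$
in (\ref{lorenz}). The equation for $\hat X$ takes exactly the form above, that for $z_2$ is linear, and that for $z_3$ is linear in $z_3$ and $\hat X^2$. So we can choose the remaining coefficients to reproduce (\ref{lorenz}) on $z_1=\hat h=0$.

For large $R$, and then small $\sigma$, the flow (\ref{five}) therefore has an attracting set of type 2 on which all the $P_j$ are positive. Fix these parameters. Let $\cal B$ be a compact neighborhood of this set, inside its basin and with all $P_j>0$, on whose boundary the flow points strictly inward. A sublevel set of a smooth Lyapunov function will do.

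\bigskip

It remains to return to the full chain by letting $g\to0$. Here $\mu=O(g^{3/4})$. As the second coordinate in the $(a,b)$ plane take $\xi=\frac13\rho a^3+b-{\rm constant}$, vanishing at $\zeta_*$. Because $|\partial_bs_l|=a^2|\partial_as_l|+O(\eta)$, the intensities cancel from $\dot\xi$ in (\ref{nf}):
\begin{equation}
\dot\xi=\epsilon\,[\rho a^2-1+O(|\eta|+\mu)]=\epsilon\,[-2\xi/d+O(\xi^2+|\eta|+\mu)]\ .\label{xi}
\end{equation}
Put $\xi=g^{1/3}\hat\xi$. Consider the region in which $(P,h,X)\in{\cal B}$, the three active phases are arbitrary, and
$$|\hat\xi|\le1\ ;\quad |Y|\le g\ ;\quad |A_j|\le g^{1/8}\ \ \mbox{for passive }j\ .$$

In this region $(a,b)=\zeta_*+O(g^{1/3})$. With $gt$ as the time, the remainders are $O(g^{1/2})$. The $\bar\alpha$ force is linear, so its resonant part is diagonal. Replacing $(a,b)$ by $\zeta_*$ in this and the other resonant terms costs $O(g^{3/4+1/3-1})=O(g^{1/12})$. These estimates hold for first derivatives too. Equations (\ref{sj}) and (\ref{nf})--(\ref{X}) then give the following.
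\begin{enumerate}
\item[(a)] The variables $(P,h,X)$ obey (\ref{five}), each active phase advances at a $g$-dependent constant rate plus a fixed function of $(P,h,X)$, and $\hat\xi'=0$, all up to errors $o(1)$. The derivatives of the errors with respect to these nine slow variables are $o(1)$. Their other derivatives are bounded.
\item[(b)] Each passive amplitude obeys $A_j'=g^{-1/4}(-\frac12\kappa_j+i\Omega_j)A_j+O(1)$, with a real constant $\Omega_j$. The $O(1)$ term has bounded derivatives.
\item[(c)] $Y'=g^{-1}[-d+o(1)]Y+O(g^{1/2})$. Here $\partial Y'/\partial Y<-d/(2g)$, and the other derivatives of $Y'$ are bounded because $|Y|\le g$.
\end{enumerate}
By (a)--(c) and (\ref{xi}), the flow points strictly inward on every face of the region when $g$ is small. The region therefore contains a compact attracting set.

Now follow a unit tangent vector for a fixed time $t_0$. All the large terms in the linearized equations are damping terms, so its length stays bounded. By (b) and (c), its passive and $Y$ components at time $t'$ are $O(e^{-ct'g^{-1/4}}+g^{1/4})$ for some $c>0$. Their integrated effect on the nine slow components tends to zero. By Gronwall's inequality the tangent map converges uniformly to that of the limiting nine-variable flow, extended by zero on the other directions. The motion of $(P,h,X)$ converges to that of (\ref{five}). In particular the attracting set projects into any given neighborhood of that of (\ref{five}).

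The limiting flow is (\ref{five}) with four variables added which do not act back on it, so it has type $2+4=6$. Its tangent map depends only on $(P,h,X)$, and we can choose the cones to depend only on these too. The large constant rates of the phases are then immaterial. Extend the cones by counting the passive and $Y$ directions as transverse. The three strict conditions hold for the limiting tangent map, and hence for small $g$. The attracting set of the full chain has type 6. By (\ref{tethers}), the tether coefficients are within $\delta$ of the standard ones for small $\sigma$ and $g$.

The assertions of (B) follow. Six-volumes in the cones grow exponentially along every nearby trajectory, which therefore has a positive exponent. Every ergodic state satisfies
$$\lambda_1+\dots+\lambda_6>0>\lambda_1+\dots+\lambda_7\ ,$$
so that $6<D_{KY}<7$. Its heat flux is $T_C\langle b\rangle=\sqrt{T_HT_C}\,[1+o(1)]$.

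Hunt proved that a compact invariant set of a $C^1$ map which contracts $D$-volumes has box dimension less than $D$ \cite{Hunt}. Applied to the flow at a long time, this bounds the box dimension, and with it the information dimension, below 7.

Finally we use the entropy inequality of Refs.~\cite{CCE,CYZ}. For Lebesgue-almost every point converging to a compact invariant set with a dominated splitting, every limit of its time averages has entropy at least the mean volume growth rate on the dominating planes. That rate is positive here. This completes the proof of (B).

\bigskip

The spectrum (\ref{spectrum}) shows how so few thermostat variables remove so many dimensions. One exponent, close to $-d$, accounts for almost all the entropy production, so the ratio $\dot S/|\lambda_{\min}|$ is close to one. The remaining directions are nearly neutral, and weak feedback makes each of them contract, except the one along the flow. Since a projection cannot raise the box dimension, the loss is also present in the $2N-4$ coordinates of the Newtonian particles alone. There it is at least $2N-5$ in (A) and more than $2N-11$ in (B). This projected loss was estimated numerically in Ref.~\cite{PH}.

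In summary, two Nos\'e-Hoover particles can remove every dimension but one from the phase space of an arbitrarily long $\phi^4$ chain. With slightly unequal tethers they can leave fewer than seven while the motion remains robustly chaotic.

These are existence results for one-dimensional chains. The temperatures must be low and the thermostats slow, to a degree which depends on $N$. The attractors have open basins, but other stationary states may coexist with them, and we have not shown that the set in (B) is transitive. The transport is ballistic, so there is no conflict with the Fourier-regime estimates of Refs.~\cite{AK,PH}. Whether the exactly uniform chain also has strange attractors of bounded dimension remains open.

\end{document}
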